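\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\vbar}{\bar{v}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\title{The Age of Gossip from the Last Update}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source generates versions of its status, and a network of nodes spreads them by memoryless gossip. Yates showed that the limiting average version age of a set of nodes obeys a linear recursion over larger sets. The known proofs go through stochastic hybrid systems or through an equivalence with first passage percolation. This work gives a short proof that needs neither. We condition on the last update that entered the set and apply monotone convergence. This one step yields both the existence of the limit and the recursion, on every graph and for all rates. The logarithmic age bounds for the complete graph then follow from a single summation.
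\end{abstract}

\section{Introduction}\label{sec:intro}
In a gossip network, nodes pass what they know to their neighbors at random times. When the information concerns a changing source, a natural performance measure is its age \cite{KYG}. Yates \cite{Yates} measured age in versions and found a recursion that determines the average age at every node of an arbitrary network. Much of the later work on timely gossip starts from this recursion; see the survey \cite{Survey}.

In this work, we derive the recursion directly from the model. Consider a set of nodes $S$ and the last update that it received from outside, say from node $i$. That update left $S$ with the freshest version in $S\cup\set{i}$, and $S$ has learned nothing since. So the present age of $S$ is the age of $S\cup\set{i}$ at that moment plus the number of versions generated afterwards. The recursion is the expected value of this statement.

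Prior proofs first pass to another model, either a stochastic hybrid system (SHS) \cite{Yates} or first passage percolation \cite{MM,MU}. The contribution here is to remove that passage. Our proof uses only the memorylessness of Poisson processes and the monotone convergence theorem.

\section{System Model and Summary of Results}\label{sec:model}
The network consists of a source, node $0$, and a set of nodes $\Ncal=\set{1,\ldots,n}$. Let $V_j(t)$ be the number of the version held by node $j$ at time $t$. The source version $V_0(t)$ is a Poisson counting process of rate $\lambda_{00}>0$. For $j\in\Ncal$ and $i\neq j$, link $(i,j)$ carries updates as a Poisson process of rate $\lambda_{ij}\ge0$, and each such update replaces $V_j$ by $\max(V_i,V_j)$. All these Poisson processes are independent. Every node starts with version $0$; Section~\ref{sec:remarks} shows that other initial ages give the same limits.

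The version age of node $j$ is $X_j(t)=V_0(t)-V_j(t)\ge0$. For a nonempty set $S\subseteq\Ncal\cup\set{0}$, define
\begin{subequations}
\begin{align}
V_S(t)&=\max_{j\in S}V_j(t),\\
X_S(t)&=\min_{j\in S}X_j(t)=V_0(t)-V_S(t),
\end{align}
\end{subequations}
and let $v_S(t)=\E[X_S(t)]$. A set that contains the source always has age zero.

Now let $S\subseteq\Ncal$. An update \emph{enters} $S$ if it is sent from a node outside $S$ to a node in $S$. Updates from a node $i\notin S$ enter $S$ at rate
\begin{equation}
\lambda_i(S)=\sum_{j\in S}\lambda_{ij}.
\end{equation}
With the neighbor set $N(S)=\set{i\in\Ncal\setminus S\colon\lambda_i(S)>0}$, the total rate of entering updates is
\begin{equation}
\Lambda(S)=\lambda_0(S)+\sum_{i\in N(S)}\lambda_i(S).
\end{equation}
We call $S$ \emph{reachable} if a directed path of positive-rate links leads from the source to $S$. The main result is \cite[Theorem~1]{Yates}, stated here with the unreachable case made explicit.

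\begin{theorem}\label{thm:main}
For every nonempty $S\subseteq\Ncal$, the limit $\vbar_S=\lim_{t\to\infty}v_S(t)$ exists and satisfies
\begin{equation}\label{eq:main}
\vbar_S=\frac{\lambda_{00}+\sum_{i\in N(S)}\lambda_i(S)\,\vbar_{S\cup\set{i}}}{\lambda_0(S)+\sum_{i\in N(S)}\lambda_i(S)}.
\end{equation}
The limit is finite if $S$ is reachable. Otherwise both sides of \eqref{eq:main} are infinite, where $\lambda_{00}/0=\infty$.
\end{theorem}

The proof appears in Section~\ref{sec:proof}.

In Section~\ref{sec:applications}, we apply Theorem~\ref{thm:main} to a two-node network and then to the symmetric complete graph. In the latter, $n\ge2$, $\lambda>0$, and the rates are $\lambda_{0j}=\lambda/n$ and $\lambda_{ij}=\lambda/(n-1)$ for distinct $i,j\in\Ncal$. Write $H_n=\sum_{k=1}^n1/k$.

\begin{theorem}\label{thm:complete}
On the symmetric complete graph, every node $i\in\Ncal$ satisfies
\begin{equation}\label{eq:complete}
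\frac{\lambda_{00}}{\lambda}\left[H_n-\frac{H_n-1}{n+1}\right]\le\vbar_{\set{i}}\le\frac{\lambda_{00}}{\lambda}H_n.
\end{equation}
\end{theorem}

This contains \cite[Theorem~2]{Yates}. The upper bound there is the same, while the lower bound has the slightly smaller quantity $H_n-H_{n-1}/n$ in the brackets.

\section{Related Work}\label{sec:related}
The original proof of Theorem~\ref{thm:main} \cite{Yates} models the ages as an SHS in the sense of \cite{Hespanha}. It computes the extended generator on the test functions $X_S$, obtains differential equations from Dynkin's formula, and sets the derivatives to zero. Convergence is not argued separately. The set ages $X_S$, and the observation that an update from $i$ turns $X_S$ into $X_{S\cup\set{i}}$, come from that paper. The SHS method was later applied to the time-stamp age \cite{Timely} and to its higher moments \cite{AD}.

The closest work to ours is the percolation proof. Maranzatto and Michelen \cite{MM} showed that the time-stamp age is distributed as a truncated first passage time with exponential edge weights. They express the age as an optimum over time-respecting paths, reverse time, and couple the result with a run of Dijkstra's algorithm. Taking that theorem as input, Maranzatto and Ulukus \cite{MU} obtained the recursion by conditioning on the first boundary edge of $S$ to ring, an argument they trace to Dhar \cite{Dhar}. They treat the time-stamp age and note that the technique extends to versions.

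Our argument shares the backward view of \cite{MM} and the split over boundary links of \cite{MU}. The difference is that we take one backward step, in the gossip network itself and at a finite time. What remains after that step is the same network observed earlier through a larger set, so induction takes over. Paths, edge weights and the coupling never appear, and the equivalence theorem of \cite{MM} is not needed.

Looking back to the last delivery is also a familiar tool on lines and trees, where each node has a single sender \cite{YatesIT,KU}, and backtracking has been used to find the order of the age on rings with renewal links \cite{SU}. More broadly, growing a set backward in time is the idea behind duality for interacting particle systems \cite{Harris}.

\section{Applications of Theorem~\ref{thm:main}}\label{sec:applications}
\subsection{A two-node example}
Let $n=2$, and let the links with positive rate be $(0,1)$, $(0,2)$ and $(1,2)$. Only the source sends into $\set{1,2}$, so \eqref{eq:main} gives $\vbar_{\set{1,2}}=\lambda_{00}/(\lambda_{01}+\lambda_{02})$ and
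\begin{equation}
\vbar_{\set{2}}=\frac{\lambda_{00}}{\lambda_{02}+\lambda_{12}}+\frac{\lambda_{12}}{\lambda_{02}+\lambda_{12}}\,\vbar_{\set{1,2}}.
\end{equation}
The first term is the mean number of versions generated since node $2$ last received an update. The second is the probability that this update came from node $1$, times the mean age it left behind. That age is $\vbar_{\set{1,2}}$ rather than $\vbar_{\set{1}}$ because node $2$ may already have held the fresher version.

\subsection{Proof of Theorem~\ref{thm:complete}}
All sets are reachable, and by symmetry $\vbar_S$ depends only on $j=|S|$. Write $\vbar_S=(\lambda_{00}/\lambda)w_j$. Such a set has $\lambda_0(S)=j\lambda/n$, and it has $n-j$ neighbors, each with $\lambda_i(S)=j\lambda/(n-1)$. Clearing the denominator in \eqref{eq:main} and dividing by $j\lambda_{00}$ gives
\begin{equation}\label{eq:w}
\frac1j=\frac{w_j}{n}+\frac{n-j}{n-1}(w_j-w_{j+1}),\qquad 1\le j\le n.
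\end{equation}
For $j=n$ the last term is absent, so $w_n=1$.

Let $m$ be the average of $w_2,\ldots,w_n$. Since
\[
\sum_{j=1}^{n-1}(n-j)(w_j-w_{j+1})=(n-1)(w_1-m),
\]
summing \eqref{eq:w} over $j$ yields
\begin{equation}
H_n=\frac{w_1+(n-1)m}{n}+w_1-m=w_1+\frac{w_1-m}{n}.
\end{equation}
Enlarging a set cannot increase its age, so $1=w_n\le m\le w_1$. Hence $w_1\le H_n\le w_1+(w_1-1)/n$, which rearranges to \eqref{eq:complete}.\hfill$\blacksquare$

\section{The Last Update for Age Analysis}\label{sec:last}
\subsection{Looking back from time $t$}\label{sec:back}
So that a last update always exists, we extend the link processes to negative times and let every node, including the source, hold version $0$ at all times $t\le0$. The added updates change nothing, and $v_S(t)=0$ for $t\le0$. Sample paths are right-continuous, and $\tau^-$ denotes a left limit at time $\tau$. Almost surely, no two events coincide and no event falls at a given fixed time.

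Fix a time $t$ and a set $S\subseteq\Ncal$ with $\Lambda(S)>0$. Let $t-Y$ be the time of the last update to enter $S$ by time $t$, and let $I$ be its sender. We use the following standard properties.
\begin{itemize}
\item[(a)] $Y$ is exponential with rate $\Lambda(S)$. Independently of $Y$, the sender is $I=i$ with probability $\lambda_i(S)/\Lambda(S)$, for $i\notin S$.
\item[(b)] Given $(Y,I)$, the link processes before time $t-Y$ and the whole source process $V_0$ are still independent Poisson processes with their original rates.
\end{itemize}
These are the usual merging and memorylessness properties of Poisson processes \cite[Ch.~2]{Gallager}, read from right to left. Indeed, going backward from $t$, the link updates form an i.i.d.\ sequence of exponential gaps and link labels, independent of $V_0$. Such a sequence starts afresh after the first label that enters $S$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
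We show by downward induction on $|S|$ that $v_S(t)$ is nondecreasing in $t$, and so has a limit $\vbar_S\in[0,\infty]$. Equation \eqref{eq:main} comes out of the induction step.

Sets containing the source have $v_S\equiv0$, which starts the induction. Let $S\subseteq\Ncal$. If $\Lambda(S)=0$, then nothing enters $S$, so $v_S(t)=\lambda_{00}t$ for $t\ge0$ and both sides of \eqref{eq:main} are infinite.

Otherwise, fix $t\ge0$ and let $\tau=t-Y$. The update at time $\tau$ leaves $S$ with the freshest version in $S\cup\set{I}$. No later update enters $S$ by time $t$, and updates within $S$ do not change $V_S$. Thus $V_S(t)=V_{S\cup\set{I}}(\tau^-)$, that is,
\begin{equation}\label{eq:path}
X_S(t)=\bigl[V_0(t)-V_0(\tau^-)\bigr]+X_{S\cup\set{I}}(\tau^-).
\end{equation}
Condition on $(Y,I)$. By (b), the bracket has mean $\lambda_{00}\min(Y,t)$. The last term depends only on events before $\tau$, so by (b) it has mean $v_{S\cup\set{I}}(t-Y)$. Therefore
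\begin{equation}\label{eq:mean}
v_S(t)=\lambda_{00}\E[\min(Y,t)]+\E\bigl[v_{S\cup\set{I}}(t-Y)\bigr].
\end{equation}
By (a), the law of $(Y,I)$ does not depend on $t$. By the induction hypothesis, the quantities inside both expectations are nonnegative and nondecreasing in $t$. Hence $v_S(t)$ is nondecreasing, and monotone convergence gives
\begin{equation}
\vbar_S=\frac{\lambda_{00}}{\Lambda(S)}+\sum_{i\in N(S)}\frac{\lambda_i(S)}{\Lambda(S)}\,\vbar_{S\cup\set{i}},
\end{equation}
the case $I=0$ contributing nothing to the sum. This is \eqref{eq:main}.

Finally, if $S$ is reachable, then $\Lambda(S)>0$ and all supersets of $S$ are reachable, so $\vbar_S<\infty$ by the same induction. If $S$ is not reachable, then it never gets past version $0$, and $v_S(t)=\lambda_{00}t\to\infty$.\hfill$\blacksquare$

\subsection{Other initial ages and other sources}\label{sec:remarks}
Suppose that the nodes $j\in\Ncal$ start instead with ages $a_j\ge0$ of finite mean, that is, with versions $-a_j$. Run this network, marked by primes, on the same Poisson processes as the original one. The relation $V_j=\max(V_j',0)$ holds at time $0$ and is preserved by every update. Consequently,
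\begin{equation}
0\le X_S'(t)-X_S(t)\le\mathbf{1}\set{V_S(t)=0}\,\max_j a_j.
\end{equation}
If $S$ is reachable, then almost surely a positive version eventually arrives in $S$, and dominated convergence gives $\E[X'_S(t)]\to\vbar_S$. If not, then $\E[X'_S(t)]\ge v_S(t)\to\infty$. So the limits in Theorem~\ref{thm:main} do not depend on the initial ages.

The proof in Section~\ref{sec:proof} also makes no use of the Poisson law of the source. It is enough that $V_0$ is nondecreasing, right-continuous and independent of the links, with $V_0(0)=0$ and $\E[V_0(t)]=\lambda_{00}t$. This covers stationary renewal sources. The choice $V_0(t)=t$ gives the time-stamp recursion of \cite{Timely}, which is \eqref{eq:main} with $\lambda_{00}=1$.

\section{Conclusion}\label{sec:conclusion}
The recursion for the average age of gossip is the mean of the sample path identity \eqref{eq:path}. Its constant term counts the versions generated since the last update entered the set, and its weights are the probabilities of the possible senders. The same identity shows that, from a fresh start, the average age increases to its limit.

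Identity \eqref{eq:path} does not depend on the links being Poisson, but property (b) does. For renewal links, the time of the last entering update carries information about the earlier traffic. Controlling this dependence on a general graph is a natural next problem.

\end{document}
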